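\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Lattices, Orders, and Centrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A {\em lattice-ordered group} (an {\em $\ell$-group}) is a group with a lattice order that is invariant under
multiplication on both sides. The basic example is the group $\Aut(\Omega)$ of increasing bijections of a totally
ordered set $\Omega$, with pointwise maximum and minimum. By Holland's representation theorem \cite{H63}, every
$\ell$-group is an $\ell$-subgroup of some $\Aut(\Omega)$. An element of a {\em free} $\ell$-group is therefore an
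expression built from increasing bijections by composing, inverting, and taking maxima and minima. If one then
forgets the lattice, how close is the resulting group to a free group? Two tests suggest themselves.

\vspace{0.18cm}

\noindent {\em -- Orders:} Does it carry a bi-invariant total order? Can this order be chosen central, as is
Magnus' order on a free group?

\vspace{0.18cm}

\noindent {\em -- Approximation:} Is it residually finite? Is it residually nilpotent, or at least residually
solvable?

\vspace{0.18cm}

The first of these questions was answered by Kopytov, who proved that the lattice order of a free $\ell$-group
extends to a bi-invariant total order (a {\em bi-order}); see \cite{K79,K83} and \cite[\S 1.3]{BGKM}. To state the
second one precisely, recall that a bi-order $\preceq$ is {\em weakly abelian}, or {\em central}, if
$$g u g^{-1} \preceq u^2 \qquad \mbox{for all } g \mbox{ and all } u \succeq 1.$$
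This means that all convex subgroups are normal and that conjugation acts trivially on each convex jump. The
following problem appears in the list of Bludov, Glass, Kopytov and Medvedev, where Kopytov's theorem is the only
progress recorded. We know of no later result on it.

\vspace{0.4cm}

\noindent{\bf Question (i) \cite[Problem 1.5]{BGKM}.} Can the lattice order on a free $\ell$-group be extended to
a weakly abelian total order?

\vspace{0.4cm}

In rank one the group is abelian and the answer is affirmative. In higher rank, the lattice order does not itself
satisfy the inequality above, but this is no obstruction. The usual lattice order of $\Z \wr \Z$ does not satisfy it
either, and yet it has a weakly abelian extension (see Lemma \ref{wreath}). Nor can one simply exhibit a bad
quotient, since an extension of the lattice order need not pass to quotients.

We answer Question (i) in the negative, and we locate the point at which the failure occurs. Recall that an
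$\ell$-group is {\em normal-valued} if it satisfies $|x||y| \leq |y|^2|x|^2$, where $|x| := x \vee x^{-1}$. These
groups form a variety $\mathcal{N}$. It contains the variety $\mathcal{A}^n$ of $\ell$-groups having a series of
$\ell$-ideals of length $n$ with abelian factors. Holland \cite{H76} proved that $\mathcal{N}$ is the largest proper
variety: {\em if an identity fails in some $\ell$-group, then it fails in every $\ell$-group that is not
normal-valued.} It turns out that free $\ell$-groups fail both tests, apart from Kopytov's theorem, whereas the free
objects of $\mathcal{N}$ have central orders and many finite and solvable quotients.

\section{Some results}

\noindent{\bf (a) Orders on free $\ell$-groups.} The obstruction lies in the abstract group, so it applies to all
bi-orders, whether or not they extend the lattice order.

\vspace{0.4cm}

\noindent{\bf Theorem A.} {\em Let $\Gamma$ be a free $\ell$-group of rank at least two or, more generally, an
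$\ell$-group that is not normal-valued. Then every bi-order on the group $\Gamma$ has a convex subgroup that is not
normal. In particular, $\Gamma$ has no weakly abelian total order.}

\vspace{0.4cm}

\noindent{\bf (b) Quotients satisfying laws.} Since $\mathcal{N}$ is a proper variety, a free $\ell$-group of rank
at least two cannot be approximated by solvable $\ell$-groups through maps that respect the lattice operations.
Arbitrary group homomorphisms are far more numerous, but they do not suffice either.

\vspace{0.4cm}

\noindent{\bf Theorem B.} {\em Let $\Gamma$ be as in Theorem A. There are a subgroup $H \subset \Gamma$ generated
by three elements and a nontrivial element $t \in H$ that is killed by every homomorphism from $H$ to a group
satisfying a nontrivial law. In particular, the group $\Gamma$ is not residually finite, not residually solvable,
and not linear over any field.}

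\vspace{0.4cm}

Equivalently, every lattice order on a residually finite, residually solvable or linear group is normal-valued.
This may be compared with the theorem that locally nilpotent $\ell$-groups are weakly abelian
\cite{K75,reilly}, where a stronger hypothesis on the group forces a stronger identity on the lattice.

Both theorems come from three explicit elements, given in \S\ref{three}. They satisfy infinitely many conjugacy
relations, modeled on the standard presentation of Thompson's group $F$ \cite{CFP}. The point is that these
relations hold in {\em every} $\ell$-group, although they are enforced by only five inequalities.

\vspace{0.4cm}

\noindent{\bf (c) The normal-valued case.} The hypothesis of the two theorems is sharp in the following sense.

\vspace{0.4cm}

\noindent{\bf Theorem C.} {\em Let $\Gamma$ be a free object, of any rank, of $\mathcal{N}$ or of one of the
varieties $\mathcal{A}^n$. Then the lattice order of $\Gamma$ extends to a weakly abelian total order. Moreover,
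the group $\Gamma$ is residually finite and residually solvable.}

\vspace{0.4cm}

Together, the three theorems show that the $\ell$-groups whose order has a weakly abelian total extension generate
exactly the variety $\mathcal{N}$. The same is true of the residually finite ones, and of the residually solvable
ones. Our arguments do not decide what happens in every subvariety of $\mathcal{N}$.

\vspace{0.35cm}

\noindent{\bf Question (ii).} Does the lattice order of a free object of the variety generated by the totally
ordered groups extend to a weakly abelian total order?

\vspace{0.35cm}

We begin with Theorem C, whose proof sets up the notation for convex jumps, and then prove Theorems B and A.
Groups act on the left throughout. We write $\leq$ for lattice orders and $\preceq$ for bi-orders.

\section{Free Normal-Valued $\ell$-Groups}

\subsection{Central orders on wreath products}
\label{jumps}

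We first recall some standard facts (see \cite{glass}). The convex subgroups of a bi-ordered group form a chain.
Given $u \neq 1$, let $D$ be the smallest convex subgroup containing $u$, and let $C$ be the largest one not
containing $u$. The pair $(C,D)$ is the {\em jump} of $u$. By H\"older's theorem, there is a nondecreasing
homomorphism $\tau_D \colon D \to \R$ with kernel $C$, and it is unique up to a positive factor. We fix one for each
jump. If $g$ normalizes $D$, then by uniqueness there is $\lambda(g) > 0$ such that
\begin{equation}\label{multiplier}
\tau_D(g v g^{-1}) = \lambda(g) \, \tau_D(v) \qquad \mbox{for all } v \in D.
\end{equation}

Suppose that the order is weakly abelian. The inequalities $1 \preceq g v g^{-1} \preceq v^2$ for $v \succeq 1$ show
that every convex subgroup is normal. They also give $\lambda(g)^k = \lambda(g^k) \leq 2$ for all $k \in \Z$, so
$\lambda(g) = 1$. In particular, the defining inequality is strict:
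\begin{equation}\label{strict}
g u g^{-1} \prec u^2 \qquad \mbox{for all } g \mbox{ and all } u \succ 1.
\end{equation}

For a group $A$, let $A \wr \Z := B \rtimes \Z$ be the restricted wreath product, where
$B := \bigoplus_{k \in \Z} A$. The image of an element in $\Z$ will be called its {\em shift}.

\begin{lem}\label{wreath}
{\em If $A$ has a weakly abelian order $\preceq$, then $A \wr \Z$ has a weakly abelian order for which the
following elements are positive: those with positive shift, and the nontrivial $u = (u_k) \in B$ such that
$u_k \succeq 1$ for all $k$.}
\end{lem}

\noindent{\bf Proof.} Let $u \in B$ be nontrivial. Among the jumps of its finitely many nontrivial components, let
$(C,D)$ be the highest one. Write $D(u) := D$, and put
$$P_u(z) := \sum_{k \in \Z} \tau_D(u_k) \, z^k.$$
This is a nonzero Laurent polynomial. Declare $u$ to be positive if $P_u(z) > 0$ for all $z > 1$ close enough to
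$1$. Since $P_{u^{-1}} = -P_u$, exactly one of $u$ and $u^{-1}$ is positive.

Let $u,v$ be positive. If $D(u) = D(v)$, then $P_u + P_v$ is nonzero, hence equal to $P_{uv}$. If
$D(v) \subsetneq D(u)$, then $P_{uv} = P_{vu} = P_u$. In all cases the products are positive. Conjugation by an
element of $B$ changes neither $D(u)$ nor $P_u$, because all the multipliers in (\ref{multiplier}) are equal to
$1$. Therefore, if $g \in A \wr \Z$ has shift $k$, then
$$D(gug^{-1}) = D(u) \qquad \mbox{and} \qquad P_{gug^{-1}} = z^k P_u.$$
We have thus defined an order on $B$ that is invariant under conjugation by the whole of $A \wr \Z$. Declaring the
elements with positive shift to be positive extends it to a bi-order of $A \wr \Z$.

If $u$ has shift $s > 0$, then $u^2 (gug^{-1})^{-1}$ has shift $s$. If $u \in B$ is positive, then
$u^2 (gug^{-1})^{-1}$ has polynomial $(2 - z^k) P_u$, which is positive just to the right of $1$. Hence the order is
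weakly abelian. Finally, if $u_k \succeq 1$ for all $k$, then $P_u$ has nonnegative coefficients.
$\hfill\square$

\subsection{A proof of Theorem C}

Order $\Z^n$ lexicographically, and let $U_n$ be the $\ell$-group of all maps of the form
$$(x_1,\ldots,x_n) \longmapsto
\big( x_1 + \varphi_1, \; x_2 + \varphi_2(x_1), \; \ldots, \; x_n + \varphi_n(x_1,\ldots,x_{n-1}) \big),$$
where the $\varphi_i \colon \Z^{i-1} \to \Z$ are arbitrary functions. This is the unrestricted wreath product of
$n$ copies of $\Z$, so it is a solvable group. We use the following theorem of Glass, Holland and McCleary
\cite{GHM}: {\em the variety $\mathcal{A}^n$ is generated by $U_n$, and $\mathcal{N}$ is the join of the
$\mathcal{A}^n$.}

Consider two kinds of subgroups of $U_n$.

\vspace{0.18cm}

\noindent -- Let $W_n$ consist of the elements for which every $\varphi_i$ has finite support. Each value of a
function $\varphi_i$ of $g \vee h$ is the corresponding value for $g$ or for $h$. Hence $W_n$ is an
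$\ell$-subgroup. As groups, $W_1 = \Z$ and $W_n = W_{n-1} \wr \Z$.

\vspace{0.18cm}

\noindent -- Let $V_{n,m}$ consist of the elements for which every $\varphi_i$ is $m$-periodic in each variable.
This is the centralizer in $U_n$ of the translations by $m\Z^n$, so it is an $\ell$-subgroup.

\vspace{0.18cm}

\noindent The group $V_{n,m}$ acts on the finite set $\Z^n / m'\Z^n$ for every multiple $m'$ of $m$. A nontrivial
element acts nontrivially when $m'$ is large. Thus $V_{n,m}$ is residually finite.

Let $\Gamma$ be as in Theorem C, and let $T \neq 1$ be an element of $\Gamma$. We claim that $T$ survives under an
$\ell$-homomorphism into some $W_n$, and also under one into some $V_{n,m}$. Write $T$ as a finite join of finite
meets of group words in the free generators. By the theorem quoted above, there are some $U_n$ in the variety,
elements $g_1,\ldots,g_k \in U_n$ and a point $x$ such that $T(g_1,\ldots,g_k)(x) \neq x$. Let $E$ be the finite set
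of points visited when these group words are applied to $x$, letter by letter. The point $T(g_1,\ldots,g_k)(x)$
depends only on the restrictions of the $g_j$ to $E$, and these involve only finitely many values of the functions
$\varphi_i$. Keep those values, and extend them either by zero or with a large period $m$. This gives substitutions
in $W_n$ and in $V_{n,m}$ for which $T$ still moves $x$, which proves the claim.

It follows at once that $\Gamma$ is residually finite and residually solvable. It also follows that $\Gamma$ is an
$\ell$-subgroup of a Cartesian product $\prod_{i \in I} W_{n_i}$.

An element $u \geq 1$ of $W_n$ either has positive shift, or has shift zero and all its components $\geq 1$ in
$W_{n-1}$. By Lemma \ref{wreath} and induction, the lattice order of each $W_n$ extends to a weakly abelian total
order. Now well-order $I$, and give each nontrivial element of the product the sign of its first nontrivial
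coordinate. This is a bi-order that extends the lattice order of the product. If $u \succ 1$, then $gug^{-1}$ and
$u^2$ have their first nontrivial coordinate at the same place as $u$, and (\ref{strict}) holds in that coordinate.
The order is therefore weakly abelian, and so is its restriction to $\Gamma$.
$\hfill\square$

\section{Lattice-Ordered Groups and Laws}

\subsection{Three elements of a free $\ell$-group}
\label{three}

Given two elements $f,g$ of an $\ell$-group, define
\begin{eqnarray*}
b &:=& (f \wedge g) \vee 1,\\
c &:=& \big( f \; \wedge \; g^{-1} \; \wedge \; gf \; \wedge \; g^{-1}f^{-1}g \; \wedge \;
f^{-1}g^{-1}f^{-1}gf \big) \vee 1,
\end{eqnarray*}
and put $c_p := f^p c f^{-p}$ for $p \in \Z$. The element $c$ is designed to move only those points whose entire
$f$-orbit is trapped between two barriers. Along such an orbit, we know on which side of $f$ and of the identity the
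map $g$ lies, so $b$ can be computed exactly.

\begin{prop}\label{relations}
{\em In every $\ell$-group, and for all $f$ and $g$, one has $c_p \wedge c_q = 1$ for $p \neq q$, and}
\begin{equation}\label{thompson}
b \, c_p \, b^{-1} = \left\{ \begin{array}{ll}
c_p & \mbox{ if } p \leq 0,\\
c_{p+1} & \mbox{ if } p \geq 1.
\end{array} \right.
\end{equation}
\end{prop}

\noindent{\bf Proof.} By Holland's representation theorem, we may assume that $f$ and $g$ lie in some
$\Aut(\Omega)$. Let $S$ be the set of points moved by $c$, so that $c_p$ moves exactly the points of $f^p(S)$. A
point $x$ belongs to $S$ if and only if each of the five words in the definition of $c$ moves it to the right.
Setting $z_- := g(x)$ and $z_+ := gf(x)$, these five conditions read
\begin{equation}\label{five}
x < f(x), \qquad z_- < x, \qquad x < z_+, \qquad f(z_-) < z_-, \qquad f(z_+) < z_+.
\end{equation}

Fix $x \in S$, and let $x_p := f^p(x)$. This sequence is strictly increasing. If $y < z_+$, then
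$f(y) < f(z_+) < z_+$. If $y > z_-$, then $f^{-1}(y) > f^{-1}(z_-) > z_-$. By induction,
$$z_- < x_p < z_+ \qquad \mbox{for all } p \in \Z.$$
For $p \leq 0$, this gives
\begin{equation}\label{left}
g(x_p) \leq g(x_0) = z_- < x_p, \qquad \mbox{hence} \quad b(x_p) = x_p.
\end{equation}
For $p \geq 1$, it gives
\begin{equation}\label{right}
g(x_p) \geq g(x_1) = z_+ > f(x_p) > x_p, \qquad \mbox{hence} \quad b(x_p) = f(x_p).
\end{equation}

By (\ref{left}) and (\ref{right}), the map $g$ moves each point of $S$ to the left, and each point of $f^p(S)$ to
the right when $p \geq 1$. Thus $S \cap f^p(S) = \emptyset$ for $p \geq 1$, and the sets $f^p(S)$ are pairwise
disjoint. Since each $c_p$ is $\geq 1$, we get $c_p \wedge c_q = 1$ for $p \neq q$.

A permutation that fixes every point moved by $c_p$ commutes with $c_p$. By (\ref{left}), this applies to $b$ when
$p \leq 0$. By (\ref{right}), it applies to $f^{-1}b$ when $p \geq 1$, and then
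$b c_p b^{-1} = f c_p f^{-1} = c_{p+1}$.
$\hfill\square$

\vspace{0.3cm}

It remains to see that $c$ is not always trivial. As in the diagrams of Holland and McCleary \cite{HM}, it is enough
to prescribe finitely many values of $f$ and $g$.

\begin{ex}\label{model}
Let $g(y) := 6y - 2$, and let $f$ be any increasing homeomorphism of $\R$ such that
$$f(-2) = -3, \qquad f(0) = 1, \qquad f(4) = 3.$$
For $x = 0$ we have $z_- = -2$ and $z_+ = 4$. All the conditions (\ref{five}) hold, so $c \neq 1$.
\end{ex}

From now on, let $\Gamma$ be as in Theorem A. Then $\Gamma$ contains a pair $f,g$ for which $c \neq 1$. If $\Gamma$
is free, take two of its free generators and use Example \ref{model}. In general, the example shows that the identity
$c = 1$ fails in $\Aut(\R)$, so it fails in $\Gamma$ by Holland's theorem \cite{H76}. We fix such a pair. The
elements $c_p$ are nontrivial and pairwise disjoint, hence pairwise distinct. We put
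$$H := \langle f, b, c \rangle \qquad \mbox{and} \qquad t := c_1 c_0^{-1} \neq 1,$$
where $H$ is generated as a group, without using the lattice operations.

\subsection{A proof of Theorem B}

The relations (\ref{thompson}) let us move the $c_p$ in any way that respects the order of their indices.

\begin{lem}\label{transitive}
{\em Given integers $p_1 < \ldots < p_m$ and $q_1 < \ldots < q_m$, there is $h \in \langle f,b \rangle$ such that
$h \, c_{p_i} h^{-1} = c_{q_i}$ for all $i$.}
\end{lem}

\noindent{\bf Proof.} It is enough to treat the case $p_i = i$. Let $b_k := f^k b f^{-k}$. By (\ref{thompson}),
conjugation by $b_k$ fixes $c_p$ for $p \leq k$, and sends $c_p$ to $c_{p+1}$ for $p > k$. Conjugating by a power of
$f$, we first bring the indices $1,\ldots,m$ to $q_1, q_1+1, \ldots, q_1+m-1$. Then, for $i = 1,\ldots,m-1$ in turn,
we conjugate $q_{i+1} - q_i - 1$ times by $b_{q_i}$. This leaves the first $i$ indices in place and brings the next
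one from $q_i + 1$ to $q_{i+1}$.
$\hfill\square$

\vspace{0.3cm}

To conclude, we follow a word along a finite trajectory. This is the usual way to show that a permutation group
satisfies no law; see \cite{BS}, \cite{abert} and \cite[\S 5.1]{navas}. Here it gives more, because
Lemma \ref{transitive} lets us choose the same witness $t$ for all words.

\vspace{0.3cm}

\noindent{\bf Proof of Theorem B.} Let $W = s_r \cdots s_1$ be a nontrivial reduced word in the free group on
$a_1,\ldots,a_k$, where each $s_i$ is some $a_j^{\pm 1}$. The elements $v_0 := 1$ and $v_i := s_i \cdots s_1$ form a
set $V$ of cardinality $r+1$. Choose a left-invariant total order on the free group, and let
$\nu \colon V \to \{0,\ldots,r\}$ be the increasing bijection. For each $j$, the rule
$$\nu(v) \longmapsto \nu(a_j v), \qquad \mbox{where } v \mbox{ and } a_j v \mbox{ both lie in } V,$$
defines a strictly increasing partial map of $\Z$. By Lemma \ref{transitive}, there is $h_j \in H$ such that
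$h_j c_{\nu(v)} h_j^{-1} = c_{\nu(a_j v)}$ for all these $v$.

If $s_i = a_j^{\varepsilon}$, with $\varepsilon = \pm 1$, then $h_j^{\varepsilon}$ conjugates $c_{\nu(v_{i-1})}$ to
$c_{\nu(v_i)}$. Consequently,
$$W(h_1,\ldots,h_k) \; c_p \; W(h_1,\ldots,h_k)^{-1} = c_q, \qquad \mbox{where } p := \nu(v_0) \neq q := \nu(v_r).$$

Let $\phi$ be a homomorphism from $H$ to a group satisfying the law $W = 1$. The last equality gives
$\phi(c_p) = \phi(c_q)$. By Lemma \ref{transitive} again, an element of $H$ conjugates the unordered pair
$\{c_p,c_q\}$ to $\{c_0,c_1\}$. Therefore $\phi(c_0) = \phi(c_1)$, that is, $\phi(t) = 1$.

Finite groups and solvable groups satisfy laws, so neither $H$ nor $\Gamma$ is residually finite or residually
solvable. By Malcev's theorem, finitely generated linear groups are residually finite. Hence neither $H$ nor
$\Gamma$ is linear.
$\hfill\square$

\section{Orders on Free $\ell$-Groups}

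\noindent{\bf Proof of Theorem A.} We keep the notation of \S\ref{three}. We have
$f^p t f^{-p} = c_{p+1} c_p^{-1}$ for all $p$. Thus (\ref{thompson}) yields
\begin{eqnarray}
b \, t \, b^{-1} &=& c_2 c_0^{-1} \;\; = \;\; (f t f^{-1}) \, t, \label{first}\\
b \, (f t f^{-1}) \, b^{-1} &=& c_3 c_2^{-1} \;\; = \;\; f^2 t f^{-2}. \label{second}
\end{eqnarray}

Suppose that $\Gamma$ has a bi-order all of whose convex subgroups are normal. Let $(C,D)$ be the jump of $t$, so
that $\tau_D(t) \neq 0$. Both $f$ and $b$ normalize $D$, and so they have positive multipliers $\lambda(f)$ and
$\lambda(b)$ as in (\ref{multiplier}). Apply $\tau_D$ to (\ref{first}) and (\ref{second}), and divide by
$\tau_D(t)$. We obtain
$$\lambda(b) = \lambda(f) + 1 \qquad \mbox{and} \qquad \lambda(b) \, \lambda(f) = \lambda(f)^2.$$
The second equality gives $\lambda(b) = \lambda(f)$, which contradicts the first.

Finally, we saw in \S\ref{jumps} that the convex subgroups of a weakly abelian order are normal. So $\Gamma$ has no
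such order, and the answer to Question (i) is negative in every rank greater than one.
$\hfill\square$

\begin{rem}
Relation (\ref{first}) alone shows that neither $H$ nor $\Gamma$ has a central series of any order type. Indeed, if
$t$ is central modulo a normal subgroup $C$, then (\ref{first}) gives $t \equiv t^2$ modulo $C$, so $t \in C$.
\end{rem}

\begin{rem}
The identity $c = 1$ defines the variety $\mathcal{N}$. By Example \ref{model} and \cite{H76}, every $\ell$-group
satisfying it is normal-valued. Conversely, the free object of rank two of $\mathcal{N}$ has a weakly abelian order
by Theorem C. The argument just given, which only used that $c \neq 1$, shows that $c$ must be trivial there.
\end{rem}

\end{document}
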